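\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}[1]{\underline{#1}}
\newcommand{\mZ}{\m{\Z}}
\newcommand{\MUG}{MU^{((G))}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Periodic paths]{Periodic paths and \(\mathbb Z\)-homotopy fixed points, with applications to hyperreal bordism}
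\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill and Zeng attach to a \(C_n\)-spectrum \(E\) a cofree \(C_n\)-spectrum \(E^{hn\Z}\) whose fixed points are the homotopy fixed points of \(E\) for the groups between \(n\Z\) and \(\Z\). We give a direct proof of their theorem. The fixed point formula is an equality between two spaces of paths, and cofreeness is a formal consequence of it. The same argument handles their functor on the divisors of \(n\).

When the underlying homotopy of \(E\) is even, the formula expresses the \(RO(C_n)\)-graded homotopy Mackey functors of \(E^{hn\Z}\) as invariants and coinvariants. This recovers the Hill--Zeng computation for the norms of Real bordism from classical facts about \(MU\), with no use of the Slice Theorem.
\end{abstract}

\maketitle

\section{Introduction}

The self-conjugate \(K\)-theory of Anderson and Green \cite{Anderson, Green} is the homotopy fiber of \(\psi^{-1}-1\) on \(KU\). Its coefficients can therefore be read off from the action of conjugation on \(\pi_\ast KU\), with no knowledge of \(KO\). Hill and Zeng placed this example in a general equivariant setting \cite{HZ}. A generator of \(C_n\) lets \(\Z\) act on every \(C_n\)-spectrum, and their main theorem packages the resulting homotopy fixed points in one genuine equivariant object.

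\begin{theorem}[{\cite[Theorem 1.1]{HZ}}]\label{thm:Main}
Every \(C_n\)-spectrum \(E\) functorially determines a cofree \(C_n\)-spectrum \(E^{hn\Z}\), together with natural equivalences
\[
\big(E^{hn\Z}\big)^{C_d}\simeq E^{h(\frac nd\Z)}\qquad\text{for all } d\mid n.
\]
\end{theorem}

We use their spectrum \(E^{hn\Z}\), the spectrum of functions from a circle to \(E\). Their proof is already short. It identifies the residual \(C_n\)-action on \(B(n\Z)\) with the rotation action on a circle, and applies the formula for iterated homotopy fixed points along \(n\Z\to\Z\to C_n\). It then passes from homotopy fixed points to fixed points by proving cofreeness, using that \(EC_n\times S^1\to S^1\) is an equivariant equivalence, and finally restricts to subgroups.

In Section~\ref{sec:Paths} we compute the fixed points first, and these steps disappear. The only observation needed is that an \(\frac nd\Z\)-equivariant path in a \(C_n\)-space automatically has period \(n\). The two sides of the formula are then the same spectrum, for every \(d\), and cofreeness follows by exchanging two variables.

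The spectrum \(E^{hn\Z}\) is the first of a family of quotients \(E/a_{\lambda(d)}\) by Euler classes, recalled in Section~\ref{sec:Circles}. The other three theorems in the introduction of \cite{HZ} concern this family, and they are equally visible in terms of paths.

\begin{theorem}[{\cite[Theorems 1.4--1.6]{HZ}}]\label{thm:Family}
Let \(E\) be a \(C_n\)-spectrum.
\begin{enumerate}
\item The spectra \(E/a_{\lambda(d)}\) form a contravariant functor on the poset of divisors \(d\) of \(n\).
\item The map \(E/a_{\lambda(d)}\to F(E\cF_{d+},E/a_{\lambda(d)})\) is an equivalence, where \(\cF_d\) consists of the subgroups of \(C_d\).
\item If \(E\) is an algebra over an \(N_\infty\)-operad \(\cO\), then the functor in (1) lifts to \(\cO\)-algebras.
\end{enumerate}
\end{theorem}

The larger saving is in the principal application. For \(G\) a nontrivial cyclic \(2\)-group, Hill and Zeng compute the \(RO(G)\)-graded homotopy Mackey functors of \(\MUG/a_{\lambda(1)}\), where \(\MUG=N_{C_2}^GMU_{\R}\). Their computation rests on the Slice Theorem of Hill--Hopkins--Ravenel \cite[Theorem 6.1]{HHR}, one of the main steps in the solution of the Kervaire invariant problem. As with self-conjugate \(K\)-theory, however, only the action on the underlying homotopy groups \(\pi^e_\star\) matters. For a \(G\)-module \(M\), let \(\m H^0(M)\) and \(\m H_0(M)\) be the Mackey functors of invariants and of coinvariants.

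\begin{theorem}\label{thm:Even}
Let \(E\) be a \(C_n\)-spectrum whose underlying homotopy groups vanish in odd degrees. For every virtual representation \(V\),
\[
\m\pi_V\big(E^{hn\Z}\big)\cong
\begin{cases}
\m H^0(\pi^e_VE)&\text{if \(\dim V\) is even},\\
\m H_0(\pi^e_{V+1}E)&\text{if \(\dim V\) is odd}.
\end{cases}
\]
\end{theorem}

We prove this in Section~\ref{sec:Computations} and deduce the Hill--Zeng formula for \(\MUG/a_{\lambda(1)}\) integrally, along with the products, the orientation classes and the image of \(RO(G)\) in the Picard group. We do not revisit their results on additional norms, on Hurewicz images, or on slice differentials for the other quotients.

The tools are classical. The exact sequence behind Theorem~\ref{thm:Even} is the Wang sequence, and the comparison \(E\to F(EG_+,E)\) is used as in Greenlees--May \cite{GM}. Our construction of polynomial generators follows the study of indecomposables in \cite[Section 5]{HHR}, together with Swan's observation that the ideals now called Swan modules are free for cyclic groups \cite{Swan}. Units in the \(RO(G)\)-graded homotopy of cofibers of Euler classes have been studied in much greater generality by Balderrama \cite{Balderrama}.

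\section{Circles and Euler classes}\label{sec:Circles}

\begin{notation}
Let \(G=C_n=\langle\gamma\rangle\), so that \(C_d=\langle\gamma^{n/d}\rangle\). The group \(\Z\) acts on \(G\)-objects through \(1\mapsto\gamma\). Let \(\lambda(d)\) be the complex line on which \(\gamma\) acts by \(e^{2\pi id/n}\), and write \(\lambda=\lambda(1)\).
\end{notation}

We work with orthogonal \(G\)-spectra on a complete universe, and we use the following basic facts \cite[Chapters III and V]{MM}. Every \(G\)-spectrum is functorially equivalent to a fibrant one, that is, to an \(\Omega\)-\(G\)-spectrum. If \(E\) is fibrant, then \(E^H\) is the spectrum with spaces \(E_k^H\), where \(E_k=E(\R^k)\). Equivalences are detected by these fixed point spectra. For a \(G\)-CW complex \(X\), the spectrum \(F(X_+,E)\) is formed by applying \(\Map(X,-)\) levelwise, and it is fibrant if \(E\) is. If \(X\) is finite, then \(F(X_+,-)\) preserves all equivalences. We may thus assume that \(E\) is fibrant, and we do so unless we say otherwise.

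Recall that \(E\) is \emph{cofree} if the inclusion of constant functions
\[
c_E\colon E\to F(EG_+,E)
\]
is an equivalence. Since \(EG\) is contractible, \(c_E\) is always an underlying equivalence.

For a discrete group \(\Gamma\) acting on an \(\Omega\)-spectrum \(Y\), the homotopy fixed points are by definition \(F(E\Gamma_+,Y)^\Gamma\). When \(\Gamma=m\Z\), we take \(E\Gamma=\R\). So if \(m\) acts by \(g\), then
\begin{equation}\label{eq:Paths}
\big(Y^{h(m\Z)}\big)_k=\{f\colon\R\to Y_k\mid f(t+m)=gf(t)\text{ for all }t\}.
\end{equation}
Restricting \(f\) to \([0,m]\) identifies this with the homotopy equalizer of \(g\) and the identity. Hence there is a natural fiber sequence
\begin{equation}\label{eq:Wang}
Y^{h(m\Z)}\to Y\xrightarrow{g-1}Y.
\end{equation}
In particular, \(Y\mapsto Y^{h(m\Z)}\) preserves underlying equivalences.

\begin{definition}
For \(d\mid n\), let \(S_d=\R/\frac nd\Z\), with \(\gamma\) acting by \(t\mapsto t+1\). Following \cite{HZ}, set
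\[
E/a_{\lambda(d)}=F(S_{d+},E)\qquad\text{and}\qquad E^{hn\Z}=E/a_\lambda=F\big((\R/n\Z)_+,E\big).
\]
\end{definition}

To justify the notation, observe that \(t\mapsto e^{2\pi idt/n}\) identifies \(S_d\) with the unit circle in \(\lambda(d)\). The cofiber of \(S_{d+}\to S^0\) is therefore the Euler class \(a_{\lambda(d)}\colon S^0\to S^{\lambda(d)}\). Mapping into \(E\) exhibits \(F(S_{d+},E)\) as the cofiber of \(a_{\lambda(d)}\colon\Sigma^{-\lambda(d)}E\to E\).

\section{Periodic paths}\label{sec:Paths}

\subsection{Fixed points and cofreeness}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Put \(m=n/d\). A point in the \(k\)th space of \((E^{hn\Z})^{C_d}\) is a map \(f\colon\R\to E_k\) satisfying
\[
f(t+m)=\gamma^mf(t)\qquad\text{and}\qquad f(t+n)=f(t).
\]
The first equation, applied \(d\) times, implies the second. The first equation alone is \eqref{eq:Paths}, so
\begin{equation}\label{eq:Equality}
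\big(E^{hn\Z}\big)^{C_d}=E^{h(m\Z)}.
\end{equation}

Since this holds for every \(d\), the functor \((-)^{hn\Z}\) turns underlying equivalences into equivalences of \(G\)-spectra. Applying it to \(c_E\) gives an equivalence
\[
E^{hn\Z}\xrightarrow{\simeq}F\big((\R/n\Z)_+,F(EG_+,E)\big)\cong F\big(EG_+,E^{hn\Z}\big),
\]
where the isomorphism exchanges the two variables. The composite is the inclusion of constant functions, so \(E^{hn\Z}\) is cofree.
\end{proof}

\subsection{The other divisors}

\begin{proof}[Proof of Theorem~\ref{thm:Family}]
(1) The spectrum \(E/a_{\lambda(d)}\) consists of the paths of period \(n/d\). If \(d'\mid d\), then such a path also has period \(n/d'\). These inclusions, induced by the quotient maps \(S_{d'}\to S_d\), define the functor.

(2) Let \(H\subset G\). The kernel of the action of \(H\) on \(S_d\) is \(K=H\cap C_d\). Let \(q=[H:K]\), and choose \(h\in H\) which rotates \(S_d\) through \(s=n/(dq)\). Then \(h\) and \(K\) generate \(H\), and \(h^q\in K\). An \(H\)-map \(S_d\to E_k\) is therefore a map
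\[
f\colon\R\to E_k^K\qquad\text{with}\qquad f(t+s)=hf(t),
\]
the periodicity again being automatic. By \eqref{eq:Wang}, \((E/a_{\lambda(d)})^H\) is naturally the fiber of \(h-1\) on \(E^K\). Thus \((-)/a_{\lambda(d)}\) turns \(G\)-maps which are \(C_d\)-equivalences into \(G\)-equivalences. The map \(E\to F(E\cF_{d+},E)\) is a \(C_d\)-equivalence, since \(E\cF_d=E(G/C_d)\) is contractible with trivial \(C_d\)-action. Apply the functor to this map and exchange the variables.

(3) Here \(E\) need not be fibrant, because \(S_d\) is finite. As in \cite{HZ}, the operad acts pointwise. For any \(G\)-space \(X\), the diagonal of \(X\) gives maps
\[
\cO(j)_+\wedge F(X_+,E)^{\wedge j}\to F\big(X_+,\cO(j)_+\wedge E^{\wedge j}\big)\to F(X_+,E).
\]
They satisfy the algebra axioms because \(E\) does and the diagonal is counital, coassociative and cocommutative. They are natural in \(X\), so the maps in (1) preserve them.
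\end{proof}

\section{The homotopy Mackey functors of even and hyperreal spectra}\label{sec:Computations}

\subsection{Invariants and coinvariants}

\begin{notation}
For a virtual representation \(V\), let \(\Z_V\) be the integers with \(g\in G\) acting by \(\det(g|V)=\pm1\). We call \(V\) orientable if this action is trivial. Let \(\pi^e_VE\) be the group of non-equivariant homotopy classes of maps \(S^V\to E\), with \(G\) acting by conjugation. Then
\[
\pi^e_VE\cong\pi^e_{\dim V}E\otimes\Z_V.
\]
\end{notation}

\begin{definition}
For a \(G\)-module \(M\) and a finite \(G\)-set \(T\), let
\[
\m H^0(M)(T)=\Map(T,M)^G\qquad\text{and}\qquad\m H_0(M)(T)=\Map(T,M)_G.
\]
These are Mackey functors, with restriction given by pullback and transfer by summation over fibers.
\end{definition}

Their values at \(G/H\) are \(M^H\) and \(M_H\). The restrictions of \(\m H^0(M)\) are the inclusions, and the transfers of \(\m H_0(M)\) are the projections.

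\begin{proposition}\label{prop:SES}
For any \(G\)-spectrum \(E\) and any \(V\), there is a natural exact sequence of Mackey functors
\[
0\to\m H_0(\pi^e_{V+1}E)\to\m\pi_V\big(E^{hn\Z}\big)\to\m H^0(\pi^e_VE)\to0.
\]
\end{proposition}

\begin{proof}
For any \(G\)-spectrum \(Y\), combining \eqref{eq:Equality} for \(d=n\) with \eqref{eq:Wang} gives an exact sequence
\[
0\to(\pi_1^eY)_G\to\pi_0^G\big(Y^{hn\Z}\big)\to(\pi_0^eY)^G\to0.
\]
It is natural in \(Y\) and all its terms invert equivalences, so it is natural on the equivariant stable homotopy category. Take \(Y=F(T_+\wedge S^V,E)\). Then \(Y^{hn\Z}\cong F(T_+\wedge S^V,E^{hn\Z})\) and \(\pi_i^eY=\Map(T,\pi^e_{V+i}E)\), so we obtain the desired sequence evaluated at \(T\). Restrictions and transfers are induced by stable maps between the \(T_+\), and so they commute with the sequence. On \(\pi_i^eY\) they are pullback and summation over fibers.
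\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Even}]
In Proposition~\ref{prop:SES}, the left term vanishes when \(\dim V\) is even, and the right term vanishes when \(\dim V\) is odd.
\end{proof}

For Real \(K\)-theory, \(\gamma\) acts on \(\pi_{2k}KU=\Z\) by \((-1)^k\). We get the familiar \(4\)-periodic groups \(\Z,\Z/2,0,\Z\) of self-conjugate \(K\)-theory. For \(H\mZ\) we get the following.

\begin{corollary}\label{cor:HZ}
The Mackey functor \(\m\pi_V(H\mZ/a_\lambda)\) is \(\m H^0(\Z_V)\) if \(\dim V=0\), is \(\m H_0(\Z_V)\) if \(\dim V=-1\), and is zero otherwise.
\end{corollary}

\begin{remark}
For orientable \(V\), these are the constant Mackey functor \(\mZ\) and its dual \(\mZ^\ast\). If \(G\) is a \(2\)-group and \(V\) is not orientable, the first is the fixed point functor \(\mZ_-\) of the sign module. The second has \(\Z/2\) at \(G/G\), has \(\Z\) at the other orbits, and has surjective transfers. These are the four Mackey functors that make up the graded functor \(\m B\) of \cite[Section 4.3]{HZ}.
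\end{remark}

\subsection{Products and orientation classes}

Let \(E\) be a ring \(G\)-spectrum with even underlying homotopy, and let \(R=E^{hn\Z}\). The underlying ring spectrum of \(R\) is \(F(S^1_+,E)\), so
\[
\pi^e_\star R=\pi^e_\star E\otimes\Z[\epsilon]/(\epsilon^2),\qquad|\epsilon|=-1.
\]
The class \(\epsilon\) is \(G\)-invariant, since rotations are homotopic to the identity. This ring determines all the other products.

\begin{corollary}\label{cor:Products}
Let \(H\subset G\).
\begin{enumerate}
\item The part of \(\pi^H_\star R\) in even-dimensional degrees is the ring \((\pi^e_\star E)^H\).
\item Every class in an odd-dimensional degree has the form \(\tr_e^H(y\epsilon)\), and \(x\cdot\tr_e^H(y\epsilon)=\tr_e^H(\res^H_e(x)y\epsilon)\), and similarly on the other side. The product of two such classes is zero.
\item For every orientable \(V\) there is a unit \(u_V\in\pi^G_{\dim V-V}R\), which gives an equivalence \(\Sigma^{\dim V}R\simeq\Sigma^VR\).
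\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Even}, in even dimensions the ring map \(\res^H_e\) is an isomorphism onto the invariants, and in odd dimensions \(\tr_e^H\) is onto. The formula in (2) is the Frobenius relation. A product of two odd classes is even and restricts to a multiple of \(\epsilon^2=0\), so it vanishes. For (3), an orientation of \(V\) gives a \(G\)-invariant unit in \(\pi^e_{\dim V-V}E\). Its inverse is also invariant, so (1) applies.
\end{proof}

\subsection{The underlying homotopy of \texorpdfstring{\(\MUG\)}{MU((G))}}

From now on, \(n=2N\) is a power of \(2\). The underlying ring spectrum of \(\MUG\) is \(MU^{\wedge N}\). The generator \(\gamma\) cycles the factors, conjugating the one which moves from last to first. Thus \(\gamma^N\) conjugates every factor.

Let \(c_k=p\) if \(k+1\) is a power of a prime \(p\), and let \(c_k=1\) otherwise. We use three classical facts; see \cite[Part II]{Adams}. All generators with subscript \(k\) have degree \(2k\), and congruences are modulo decomposables in integral homology.
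\begin{enumerate}
\item[(a)] \(H_\ast MU=\Z[m_1,m_2,\dots]\), where the \(m_k\) are the coefficients of the logarithm. Conjugation acts on \(H_{2k}MU\) by \((-1)^k\).
\item[(b)] \(\pi_\ast MU=\Z[x_1,x_2,\dots]\), with \(x_k\equiv c_km_k\).
\item[(c)] \(\pi_\ast(MU\wedge MU)=\pi_\ast MU[b_1,b_2,\dots]\), with \(b_k\equiv\pm(1\otimes m_k-m_k\otimes1)\).
\end{enumerate}

Generators of the following kind come from \cite[Section 5]{HHR}. We include a proof, over \(\Z\), to make clear that no equivariant homotopy theory is involved.

\begin{lemma}\label{lem:Generators}
There are classes \(r_k\in\pi^e_{2k}\MUG\) with \(\gamma^Nr_k=(-1)^kr_k\) such that
\[
\pi^e_\ast\MUG=\Z[\gamma^jr_k\mid k\geq1,\ 0\leq j<N].
\]
\end{lemma}

\begin{proof}
By (b), (c) and the K\"unneth theorem, \(A=\pi^e_\ast\MUG\) is a polynomial ring with \(N\) generators in each degree \(2k>0\). They are the class \(x_k\) of the zeroth factor and, for \(0<j<N\), the class \(b_k\) of the zeroth and \(j\)th factors. Being torsion free, \(A\) embeds in homology, so \(\gamma^N\) acts on \(A_{2k}\) by \((-1)^k\). For \(N=1\) we take \(r_k=x_k\), so assume that \(N\geq2\).

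The homology of \(MU^{\wedge N}\) is polynomial on the \(\gamma^jm_k\) with \(0\leq j<N\). Its indecomposables in degree \(2k\) form a copy of
\[
\Lambda=\Z[\gamma]/\big(\gamma^N-(-1)^k\big),
\]
generated by \(m_k\). The \(N\) generators of \(A\) in this degree map to \(c_k\) and the \(\pm(\gamma^j-1)\), which are linearly independent. The Hurewicz map is equivariant, so it identifies the indecomposables \(Q_{2k}A\) with the ideal \((c_k,1-\gamma)\) of \(\Lambda\). This ideal has a single generator \(\theta\):
\begin{itemize}
\item If \(c_k=1\), take \(\theta=1\).
\item If \(c_k=2\), then \(k\) is odd and \(2=1-\gamma^N\). Take \(\theta=1-\gamma\).
\item If \(c_k=p\) is an odd prime, take \(\theta=1+\gamma+\dots+\gamma^{p-1}\). Then \(\theta\equiv p\) modulo \(1-\gamma\). Moreover \(\theta\) divides \(1-\gamma^p\), which divides \(1-\gamma\) because \(\gamma\) is a power of \(\gamma^p\).
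\end{itemize}
Let \(r_k\in A_{2k}\) lift \(\theta\). The \(N\) classes \(\gamma^jr_k\) span the free abelian group \(Q_{2k}A\) of rank \(N\). They are therefore a basis of it, and as \(k\) varies they form polynomial generators of \(A\).
\end{proof}

The group \(G\) permutes the monomials in these generators up to sign. For a monomial \(\mu\) of degree \(|\mu|\), let \(H_\mu\supset C_2\) be the stabilizer of \(\{\pm\mu\}\). As in \cite{HHR, HZ}, set
\[
\|\mu\|=\frac{|\mu|}{|H_\mu|}\,\rho_{H_\mu},
\]
where \(\rho_H\) is the regular representation of \(H\).

\begin{lemma}\label{lem:Signs}
The number \(|\mu|/|H_\mu|\) is an integer, and \(\Z\cdot\mu\cong\Z_{\|\mu\|}\) as \(H_\mu\)-modules.
\end{lemma}

\begin{proof}
Let \(H_\mu=\langle h\rangle\) have order \(2s\), so that \(h^s=\gamma^N\). The group \(H_\mu/C_2\) freely permutes the generators up to sign, and the exponents in \(\mu\) are constant on its orbits. Hence \(\pm\mu\) is a product of terms \(y\cdot hy\cdots h^{s-1}y\) with \(y=\gamma^jr_k\). Such a term has degree \(k|H_\mu|\), and \(h\) multiplies it by \((-1)^k\). Thus \(h\mu=(-1)^{|\mu|/|H_\mu|}\mu\). Finally, \(h\) acts on the basis of \(\rho_{H_\mu}\) as a cycle of even length, so it has determinant \(-1\).
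\end{proof}

\subsection{The homotopy of \texorpdfstring{\(\MUG/a_\lambda\)}{MU((G)) mod a}}

Let \(\mathcal I\) contain one monomial from each \(G\)-orbit of monomials up to sign. Write \(i_H^\ast\) for restriction to \(H\), and for an \(H\)-Mackey functor \(\m M\) let \((\Ind_H^G\m M)(T)=\m M(i_H^\ast T)\).

\begin{theorem}[{\cite[Section 4.4]{HZ}}]\label{thm:MUG}
For every virtual representation \(V\) of \(G\), there is an isomorphism of Mackey functors
\[
\m\pi_V\big(\MUG/a_\lambda\big)\cong\bigoplus_{\mu\in\mathcal I}\Ind_{H_\mu}^G\,\m\pi_{i_{H_\mu}^\ast V-\|\mu\|}\big(H\mZ/a_\lambda\big),
\]
where the terms on the right are given by Corollary~\ref{cor:HZ} for the groups \(H_\mu\).
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:Generators} and~\ref{lem:Signs}, for every virtual representation \(W\) we have isomorphisms of \(G\)-modules
\[
\pi^e_W\MUG\cong\bigoplus_{\substack{\mu\in\mathcal I\\|\mu|=\dim W}}\big(\Ind_{H_\mu}^G\Z_{\|\mu\|}\big)\otimes\Z_W
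\cong\bigoplus_{\mu\in\mathcal I}\Ind_{H_\mu}^G\,\pi^e_{i_{H_\mu}^\ast W-\|\mu\|}H\mZ.
\]
The additive functors \(\m H^0\) and \(\m H_0\) commute with induction. Indeed, we have \(\Map(T,\Ind_H^GM)\cong\Ind_H^G\Map(i_H^\ast T,M)\), compatibly with pullback and summation, and for any \(H\)-module \(L\) we have \((\Ind_H^GL)^G\cong L^H\) and \((\Ind_H^GL)_G\cong L_H\).

If \(\dim V\) is even, apply \(\m H^0\) with \(W=V\). If it is odd, apply \(\m H_0\) with \(W=V+1\). Since each \(\|\mu\|\) has even dimension, Theorem~\ref{thm:Even} for \(\MUG\) and for \(H\mZ\) identifies the two sides with those in the statement.
\end{proof}

\begin{remark}
The sum in Theorem~\ref{thm:MUG} is what Hill and Zeng denote by
\[
\m B[u_{\lambda(1)}^{\pm1},u_{\lambda(2)}^{\pm1},\dots,u_{2\sigma}^{\pm1}][G\cdot\bar r_1,G\cdot\bar r_2,\dots],
\]
where \(\sigma\) is the sign representation. Corollary~\ref{cor:Products} supplies the products and the units \(u_V\). It also supplies the classes \(\bar r_k\): they are the unique \(C_2\)-equivariant classes of degree \(k\rho_{C_2}\) which restrict to the \(r_k\).
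\end{remark}

\begin{corollary}[{\cite[Section 4.4]{HZ}}]
The map \(RO(G)\to\Pic(\MUG/a_\lambda)\) has image \(\Z\oplus\Z/2\), with the summands generated by \(1\) and \(1-\sigma\).
\end{corollary}

\begin{proof}
Let \(R=\MUG/a_\lambda\). If \(V\) is orientable of dimension zero, then \(\Sigma^VR\simeq R\) as \(R\)-modules by Corollary~\ref{cor:Products}. Conversely, suppose that \(\Sigma^VR\simeq R\). Comparing the lowest nonzero underlying homotopy groups gives \(\dim V=0\). Comparing the \(G\)-modules \(\pi_0^e\) then gives \(\Z_V\cong\Z\). So the map has the same kernel as the surjection \((\dim,\det)\colon RO(G)\to\Z\oplus\Z/2\), which takes \(1\) and \(1-\sigma\) to the standard generators.
\end{proof}

\end{document}
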